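# Global weak solutions through contact for a three-dimensional fluid–shell system with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mîndrilă and Roy proved that an incompressible viscous fluid in a purely elastic tube, coupled to the tube by the Navier slip condition, has a weak solution up to the first contact. We construct weak solutions for all time and all finite-energy data, whether or not contact occurs. The result covers the linear and the nonlinear Koiter energy and every slip length $\alpha\in[0,\infty]$, and the solutions are stable under limits in $\alpha$. Away from contact the velocity gradient is square integrable up to the shell. We obtain the same results for a plate above a rigid wall.

## 1. Introduction

### The problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\omega=\mathbb T\times(0,L)$ and $S=\mathbb R^2\times(0,L)$. We use cylindrical coordinates $(r,\theta,z)$ and write $y=(\theta,z)$. The shell is the surface $r=h(t,y)$, where $h=R+\eta\ge0$. The fluid occupies the interior $\Omega(t)$ of $\{x\in S:r\le h\}$. Put
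$$N=he_r-\partial_\theta h\,e_\theta-h\,\partial_zh\,e_z,\qquad \nu=N/|N|.$$
A bar denotes the trace on the shell, as a function of $y$. With the normalisation of [MR] and $\sigma=\mathbb Du-pI$, the system is
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\operatorname{div}\sigma,\qquad \operatorname{div}u=0&&\text{in }\Omega(t),\\
&\partial_t^2h+K'(h)=-\bar\sigma N\cdot e_r,\qquad \bar u-\partial_th\,e_r=-\alpha(\bar\sigma\nu)_{\tan}&&\text{in }\omega,\\
&h=R,\quad\nabla h=0,\quad u\times e_z=0,\quad p+\tfrac12|u|^2=P_{in/out}(t)&&\text{at }z=0,L.
\end{aligned}\tag{1.1}
$$
The value $\alpha=0$ means no slip. The value $\alpha=\infty$ means perfect slip: $(\bar u-\partial_th\,e_r)\cdot N=0$ and $(\bar\sigma\nu)_{\tan}=0$.

The elastic energy is $K(h)=\int_\omega k\,dy$, where
$$k=\tfrac12\mathcal A\big(\gamma(h)\nabla^2h+B(h,\nabla h)\big):\big(\gamma(h)\nabla^2h+B(h,\nabla h)\big)+G(h,\nabla h).$$
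Here $\mathcal A$ is a constant, symmetric, positive definite tensor, $B$ and $G$ are polynomials, and $G\ge0$. We consider two cases.

* **(Lin)** $k=\frac12|\nabla^2h|^2$.
* **(Koi)** $\gamma(h)=h/R$ and $k\ge c(|\nabla h|^4+h^2|\nabla^2h|^2)-C$.

The nonlinear Koiter energy of [MR, §5] is of type (Koi). Indeed, the trace of its change-of-metric tensor is $h^2+|\nabla h|^2$ plus a constant, and its $B$ is quadratic.

### Previous results

For (1.1) the best result I know is that of Mîndrilă and Roy [MR]. For $0<\alpha<\infty$, $P\in L^2(0,\infty)$ and a positive initial height, they obtain a weak solution up to the first contact, with $\nabla u\in L^r$ for $r<2$.

Other existence results with slip also stop at contact. This includes Muha and Čanić [MC] in two dimensions, and Češík, Kampschulte and Schwarzacher [CKS] for viscoelastic bulk solids with Navier or perfect slip. The three-dimensional no-slip results [CDEG, Gr, LR, MS] have the same restriction. Bukal, Kukavica, Li and Muha [BKLM] obtain global no-slip solutions for a plate, under an energy bound that excludes contact.

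Casanova, Grandmont and Hillairet [CGH] constructed global weak solutions allowing contact for a two-dimensional fluid and a beam, without slip. Liu [Li] has since shown that contact does not occur in that setting for regular data. Solutions allowing contact are also known for compressible fluids [KMT, Tr].

With slip, Tawri and Ward [TW] proved that contact does occur in finite time in a two-dimensional channel model. They also point out that the extension technique of [CGH] does not apply under slip.

### What is new

1. Weak solutions of (1.1) exist on $[0,\infty)$ for all finite-energy data. Contact is allowed, even at $t=0$.
2. This holds for every $\alpha\in[0,\infty]$ and every $P\in L^1_{loc}$, in both cases (Lin) and (Koi). The limits $\alpha\to0$ and $\alpha\to\infty$ are justified globally in time.
3. Before contact, and locally away from it afterwards, $\nabla u\in L^2_{t,x}$. This is the endpoint missing in [MR].
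4. The same holds for a plate above a rigid wall. This extends the existence theory of [CGH] to three dimensions and to slip.

As in [CGH], the momentum equation is tested with functions that vanish near the contact set. Conservation of fluid volume and the energy inequality hold across that set. No impact law is prescribed and uniqueness is not claimed. Nor do I prove that contact develops from positive data in three dimensions.

The main new ingredient is Lemma 8. It uses the zero capacity of the contact set to show that test functions vanishing near contact still determine the velocity. This gives compactness without any estimate on $\nabla u$ near contact. The proofs do not use the results of [MR].

## 2. Weak solutions and main results

### Coordinates

Put $s=r^2/2$, $A=h^2/2$ and $A_*=R^2/2$. Then $dx=ds\,dy$, and off the axis $\Omega=\{0<s<A\}$. We write a vector field as $v=(v^s,v^y)$, where $v^s=rv_r$ and $v^y=(v_\theta/r,v_z)$. Then
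$$\operatorname{div}v=\partial_sv^s+\operatorname{div}_yv^y,\qquad \bar v\cdot N=\bar v^s-\bar v^y\cdot\nabla A.$$
Thus the fields $(g(y),0)=(g/r)e_r$ and
$$Z[\Psi]:=(-\operatorname{div}_y\Psi,\ \partial_s\Psi),\qquad \Psi(s,y)\in\mathbb R^2,$$
are solenoidal. Scalar products of three-dimensional fields are Euclidean. Traces on the shell are limits as $s\uparrow A(y)$. The functions $u$, $\nabla u$ and $\mathbb Du$ are each extended by zero outside $\Omega(t)$.

The non-contact region of the shell and the contact set in space are
$$\mathcal O=\{(t,y)\in[0,\infty)\times\bar\omega:h>0\},\qquad \Sigma=\{(t,ze_z):\min_\theta h(t,\theta,z)=0\}.$$

### Test pairs

We use two families of test pairs $(q,\xi)$. A splitting of this kind is also used in [CKS].

A **radial pair** is a pair $(W,g/h)$ with the following properties.

* $g\in L^2_tH_0^2(\omega)\cap H^1_tL^2(\omega)$ has compact support in $\mathcal O$.
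* $W\in L^\infty_tH^1_x$ and $\partial_tW\in L^2_{t,x}$ on bounded subsets of $S$.
* $\operatorname{div}W=0$, $W\times e_z=0$ on $\partial S$, and $W$ vanishes near $\Sigma$ and for large $t$.
* $W=(g,0)$ on $\{s>A-\delta\}$ for some $\delta>0$.

A **tangential pair** is a pair $(Z[\Psi],0)$ with $\Psi=\psi(t,s-A,y)$. Here $\psi=(\psi^\theta,\psi^z)$ is smooth and compactly supported in $\{(t,\lambda,y)\in[0,\infty)\times\mathbb R\times\bar\omega:|\lambda|<A(t,y)\}$. We require $\psi=0$ at $\lambda=0$, and $\psi^\theta=\partial_z\psi^z=0$ at $z=0,L$. Explicitly,
$$Z[\Psi]=(\nabla A\cdot\partial_\lambda\psi-\operatorname{div}_y\psi,\ \partial_\lambda\psi),\qquad \partial_t\Psi=\partial_t\psi-\partial_tA\,\partial_\lambda\psi,\tag{2.1}$$
evaluated at $\lambda=s-A$. The trace of $Z[\Psi]$ is the combination of the two coordinate tangent vectors with coefficients $\partial_\lambda\psi(t,0,y)$. These pairs therefore test the slip law in every tangential direction.

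The time derivative of $Z[\Psi]$ contains $\nabla\partial_tA$. For tangential pairs we therefore define $\int_\Omega u\cdot\partial_tq$ to be $\mathcal G(u,\partial_t\Psi)$, where
$$\mathcal G(u,\Theta)=\int_\Omega(\nabla_ya-\partial_sb)\cdot\Theta+\int_\omega(\bar a\nabla A+\bar b)\cdot\bar\Theta,\qquad a=\frac{u_r}r,\quad b=(ru_\theta,u_z).\tag{2.2}$$
By Lemma 5 this is the ordinary integral whenever $\partial_tq\in L^2$.

### Definition of weak solutions

Let $F(q)=P_{in}\int_{\{z=0,r<R\}}q_z-P_{out}\int_{\{z=L,r<R\}}q_z$ and $K_+(h)=\int_{\{h>0\}}k$. In case (Lin), $K_+=K$. Set
$$
\begin{aligned}
\mathfrak a(q,\xi)={}&\int_\Omega\Big(\mathbb Du:\mathbb Dq+\tfrac12(u\cdot\nabla u)\cdot q-\tfrac12(u\cdot\nabla q)\cdot u\Big)-\frac12\int_\omega\partial_tA\;\bar u\cdot\bar q\\
&+\frac1\alpha\int_\omega(\bar u-\partial_th\,e_r)\cdot(\bar q-\xi e_r)|N|+K'(h)\xi-F(q),\\
E={}&\tfrac12\|u\|_2^2+\tfrac12\|\partial_th\|_2^2+K_+(h),\\
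\mathcal D={}&\|\mathbb Du\|_2^2+\frac1\alpha\int_{\{h>0\}}|\bar u-\partial_th\,e_r|^2|N|.
\end{aligned}
$$
The terms with $1/\alpha$ are omitted if $\alpha\in\{0,\infty\}$. For data $(u_0,h_0,\eta_1)$ let $E_0=\frac12\|u_0\|_2^2+\frac12\|\eta_1\|_2^2+K(h_0)$.

**Definition.** A pair $(u,h)$ is a *global weak solution* if the following four conditions hold.

**(i) Regularity.** The function $h\ge0$ is continuous and $h(0)=h_0$. On bounded time intervals,
$$h\in L^\infty_tW^{1,4}\cap W^{1,\infty}_tL^2,\quad A-A_*\in L^\infty_tH^2_0,\quad u\in L^\infty_tL^2_x,\quad\mathbb Du\in L^2_{t,x}.$$
In case (Lin), also $h-R\in L_t^\infty H^2_0$. Moreover, $\nabla u$ is square integrable on every compact subset of $([0,\infty)\times\bar S)\setminus\Sigma$, and $u\times e_z=0$ on $\partial S$.

**(ii) Kinematics.** For a.e. $t$,
$$\int_{\Omega(t)}u\cdot\nabla\varphi=\int_\omega h\,\partial_th\;\bar\varphi\qquad\text{for all }\varphi\in C_c^\infty(S).\tag{2.3}$$
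If $\alpha=0$, then also $\bar u=\partial_th\,e_r$ on $\mathcal O$.

**(iii) Momentum.** For all radial pairs, and for all tangential pairs if $\alpha>0$,
$$\mathcal R(q,\xi):=\int_0^\infty\!\Big(\mathfrak a(q,\xi)-\int_\Omega u\cdot\partial_tq-\int_\omega\partial_th\,\partial_t\xi\Big)dt-\int_{\Omega(0)}\!u_0\cdot q(0)-\int_\omega\eta_1\xi(0)=0.\tag{2.4}$$

**(iv) Energy.** For a.e. $t$, $\;E(t)+\int_0^t\mathcal D\le E_0+\int_0^tF(u)$.

Identity (2.3) gives $\operatorname{div}u=0$, and $\bar u\cdot N=\partial_tA$ on $\mathcal O$. Since $\varphi$ need not vanish near $\Sigma$, it also says that no fluid is lost or created at contact.

### Results

**Theorem 1.** Assume (Lin) or (Koi). Let $\alpha\in[0,\infty]$ and $P_{in},P_{out}\in L^1_{loc}[0,\infty)$. Let $h_0\in R+H_0^2(\omega)$ with $h_0\ge0$, and let $\eta_1\in L^2(\omega)$ and $u_0\in L^2(\Omega(0))$.

(a) There is a global weak solution.

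(b) Let $(u_n,h_n)$ be global weak solutions with these data and slip lengths $\alpha_n\to\alpha$. Then a subsequence converges to a global weak solution with slip length $\alpha$. The heights converge locally uniformly. The functions $u_n$, $\partial_th_n$ and $\nabla^2h_n$ converge strongly in $L^2$ on compact sets away from contact.

(c) Suppose the data satisfy (2.3) with $\eta_1$ in place of $\partial_th$. Suppose also that $\eta_1=0$ a.e. on $\{h_0=0\}$ and $K_+(h_0)=K(h_0)$; both are automatic if $h_0>0$. Then every global weak solution satisfies $(u,\partial_th)(t)\to(u_0,\eta_1)$ strongly in $L^2$ as $t\to0$ outside a null set.

The two families of test pairs imply the usual variational identity.

**Proposition 2.** Let $(u,h)$ be a global weak solution. Let $\xi\in L^2_tH_0^2\cap H^1_tL^2$ have compact support in $\mathcal O$. Let $q\in L_t^\infty H^1(\Omega(t))$ be solenoidal and vanish near $\Sigma$ and for large $t$, with $\partial_tq\in L^2_{t,x}$ and $q\times e_z=0$ on $\partial S$. Then (2.4) holds in each of the following cases.

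(a) $\bar q=\xi e_r$.

(b) $\alpha>0$, $(\bar q-\xi e_r)\cdot N=0$, and near the shell $q_\theta,q_z$ are bounded with gradients in $L^\infty_tL^p_x$ for some $p>2$.

If $h_0>0$, the first contact time is positive. Before that time the conditions involving $\mathcal O$ and $\Sigma$ are void, $\nabla u\in L^2_{t,x}$, and (2.4) is the variational identity of [MR].

The definition in [MR] nominally admits all $q\in L^2_tH^1_x\cap H^1_tL^2_x$. For those $q$ the energy does not control $\iint|u|^2|\nabla q|$, and the final limit in [MR] is taken for $q$ smooth in space. I claim the identity only for the pairs in (iii) and in Proposition 2.

**Theorem 3.** Theorem 1 and Proposition 2 also hold for a plate of type (Lin) above a rigid flat wall, with arbitrary slip lengths in $[0,\infty]$ on the plate and on the wall. The channel may have an inlet and an outlet, or be periodic.

The precise setting of Theorem 3 is given in Section 8.

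## 3. Tools

We use two elementary devices.

*Reflection.* Across $z=0$ and $z=L$ we extend $A$ and $u_z$ evenly, and $u_r,u_\theta$ oddly. The boundary conditions ensure that this preserves $A\in H^2$, $u\in H^1$ and $\operatorname{div}u=0$. It also preserves $|\mathbb Du|$. The result is periodic in $z$.

*Translation.* Let $f$ be defined on $\{s<A\}$ and vanish for small $s$. Then $f(s-\tau,y)$ is defined on $\{s<A+\tau\}$ and can be mollified. This gives smooth approximations of $f$ and of those of its derivatives that lie in $L^2$. If $\partial_sf\in L^2$, the traces converge in $L^2(\omega)$. All integrations by parts below are justified in this way.

### Korn's inequality without loss

A bounded domain $J$ is a *John domain* with constant $c$ if each of its points can be joined to a fixed centre by an arclength-parametrised curve $x(\ell)$ with $\operatorname{dist}(x(\ell),\partial J)\ge c\ell$. The Korn and Sobolev inequalities hold on such domains [ADM, DRS, Bo]. For $J\subset\mathbb R^3$ they give
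$$\|\nabla u\|_{L^2(J)}+\|u\|_{L^6(J)}\le C\big(\|u\|_{L^2(J)}+\|\mathbb Du\|_{L^2(J)}\big),\qquad u\in H^1(J).\tag{3.1}$$
The constant depends only on $c$ and on upper and lower bounds for $\operatorname{diam}J$.

An $H^2$ function of two variables need not be Lipschitz, but it lies in the Zygmund class. The next proof is a direct version of the observation of Jerison and Kenig [JK] that Zygmund domains are non-tangentially accessible. Write $\Omega^\delta=\Omega\cap\{s>\delta\}$.

**Lemma 4.** Let $0\le A\in A_*+H_0^2(\omega)$, $\|A\|_{H^2}\le M$ and $\delta>0$. If $u\in H^1(\Omega^{\delta/4})$ and $u\times e_z=0$ on $\partial S$, then
$$\|\nabla u\|_{L^2(\Omega^\delta)}+\|u\|_{L^6(\Omega^\delta)}+\|\bar u\|_{L^4(\{A>2\delta\})}\le C(M,\delta)\big(\|u\|_{L^2(\Omega^{\delta/4})}+\|\mathbb Du\|_{L^2(\Omega^{\delta/4})}\big).$$

*Proof.* Reflect, and regard $A$ as a function on $\mathbb R^2$. By the scaled Sobolev–Poincaré inequality, on each disc of radius $\tau\le1$ the function $A$ is uniformly within $CM\tau$ of an affine function. Let $A_\tau$ be the mollification of $A$ at scale $\tau$ with a radial kernel. Mollification reproduces affine functions, so there is $C_0=C_0(M)\ge1$ such that
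$$|A_\tau-A|\le C_0\tau,\qquad|\partial_\tau A_\tau|\le C_0,\qquad|\nabla^2A_\tau|+|\partial_\tau\nabla A_\tau|\le C_0/\tau.$$
In particular $|\nabla A_\tau|=O(\log(1/\tau))$.

We work in $(s,y)$-space. Start at a point with $s<A(y)$ at a small parameter value $\tau_0$, and solve
$$\dot y=4C_0\frac{\nabla A_\tau(y)}m,\qquad\dot s=-\frac{4C_0}m,\qquad m=(1+|\nabla A_\tau(y)|^2)^{1/2}.$$
This curve has speed $4C_0$. Along it, $f=A_\tau(y)-s$ satisfies
$$\dot f=\partial_\tau A_\tau+4C_0m\ge3C_0m.$$
Also $|\dot m|\le C_1/\tau$ with $C_1=C_0(1+4C_0)$. Put $c=1/(1+C_1)$. Then $\frac d{d\tau}(c\tau m)\le m$, so $f-2C_0\tau-c\tau m$ is nondecreasing. It is positive at $\tau_0$ if $\tau_0$ is small enough.

Consequently every $(\hat s,\hat y)$ within distance $c\tau$ of $(s(\tau),y(\tau))$ satisfies
$$A(\hat y)-\hat s\ge f-c\tau m-\tfrac12C_0c^2\tau-C_0\tau>0.$$
So the balls of radius $c\tau$ along the curve lie in the subgraph.

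Fix $y_0$ with $A(y_0)\ge\delta$. By Hölder continuity there is $\rho=\rho(M,\delta)\le1/4$ such that $A>3\delta/4$ on $B(y_0,3\rho)$. Define $\tau_1$ by $4C_0\tau_1=\min(\rho,\delta/4)$. From each point of
$$\{(s,y):\delta<s<A(y),\ |y-y_0|<\rho\}\tag{3.2}$$
follow the curve above until $\tau=\tau_1$. Then move in the direction of decreasing $s$ to the level $\delta/2$, and then straight to $(\delta/2,y_0)$. Along these two segments use balls of radius $c\tau_1$.

Let $J$ be the union of all the balls. It contains the set (3.2) and lies in $\{\delta/4<s<A,\ |y-y_0|<3\rho\}$. It is a John domain with constant depending only on $M$ and $\delta$: from a point of one of the balls, go to the centre of that ball and follow the remaining path.

The coordinate map is bi-Lipschitz on a fixed box around $J$, so (3.1) applies to the image of $J$. At most $C(M,\delta)$ sets (3.2) cover $\Omega^\delta$. This proves the two interior bounds. The trace bound follows from
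$$|\bar u|^4\le C_\delta\int_{A-\delta}^A(|u|^4+|u|^3|\partial_su|)\,ds.\qquad\square$$

Near a point of the axis outside $\Sigma$, the classical Korn inequality on a ball gives the same interior bounds.

### Three short lemmas and a lifting

**Lemma 5.** Let $A\in A_*+H^2_0$. Let $u$ be $H^1$ away from the axis, with $u\times e_z=0$ on $\partial S$. Let $\Theta\in L^2(\Omega)$ vanish near the axis, with $Z[\Theta]\in L^2(\Omega)$. Then $\int_\Omega u\cdot Z[\Theta]=\mathcal G(u,\Theta)$.

*Proof.* Reflect, with $\Theta^\theta$ odd and $\Theta^z$ even. By translation we may assume that $\Theta$ is smooth. In the notation of (2.2), $u\cdot Z[\Theta]=-a\operatorname{div}_y\Theta+b\cdot\partial_s\Theta$. Now use
$$\int_\Omega\operatorname{div}_y(a\Theta)=-\int_\omega\bar a\,\bar\Theta\cdot\nabla A,\qquad\int_\Omega\partial_s(b\cdot\Theta)=\int_\omega\bar b\cdot\bar\Theta.\qquad\square$$

**Lemma 6.** Under (i) and (ii), $|F(u)|\le C|P|(1+E)$. Moreover, $\|h\|_{W^{1,4}}+\|A\|_{H^2}$ is bounded in terms of $K_+(h)$. No constant depends on $\min h$.

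*Proof.* The functions $\nabla h$ and $\nabla^2A$ vanish a.e. on $\{h=0\}$. Elsewhere $\nabla^2A=h\nabla^2h+\nabla h\otimes\nabla h$. Coercivity of $k$ and Poincaré's inequality give the second claim, and also $\|h\|_2^2\le C(1+K_+(h))$.

Since $u$ is $H^1$ near the ends, (2.3) extends, with boundary terms, to $\varphi=z-L$ and $\varphi=z$. This gives
$$L\int_{z=0}u_z=\int_\Omega u_z+\int_\omega(L-z)h\,\partial_th,\qquad L\int_{z=L}u_z=\int_\Omega u_z-\int_\omega zh\,\partial_th.$$
Since $|\Omega|=\frac12\|h\|_2^2$, both fluxes are at most $C\|h\|_2(\|u\|_2+\|\partial_th\|_2)$. $\square$

**Lemma 7.** Let $e_n\ge0$ be bounded in $L^\infty(0,T)$ and let $D_n\ge0$ be bounded in $L^1(0,T)$. Suppose that, for a.e. $t$, $e_n(t)\to0$ along every subsequence on which $D_n(t)$ is bounded. Then $\int_0^Te_n\to0$.

*Proof.* For each $M$ we have $e_n1_{\{D_n\le M\}}\to0$ a.e., while $|\{D_n>M\}|\le C/M$. $\square$

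**A local lifting.** Let $I$ be a compact interval and $Y\subset\omega$ an open rectangle, with $A>2\delta$ on $I\times\bar Y$. The rectangle may touch $\partial\omega$. Bogovskiĭ's operator $\mathcal B$ is a bounded right inverse of the divergence, from the mean-zero functions in $L^2(Y)$ to $H_0^1(Y)^2$ [Ga].

Let $\kappa(s)$ be smooth, zero near $0$, and equal to $1$ for $s\ge\delta$. For $g\in H^1_0(Y)$ with mean zero, set
$$\mathcal Eg=Z[-\kappa\mathcal Bg]=(\kappa g,-\kappa'\mathcal Bg).\tag{3.3}$$
This field is solenoidal, vanishes near the axis and on $\partial S$, and equals $(g,0)$ on $\{s>A-\delta\}$ for $t\in I$. On bounded sets, $\mathcal E$ is bounded from $L^2$ to $L^2$ and from $H^1$ to $H^1$.

## 4. Test fields away from contact determine the velocity

In this section time is frozen. Let $h\in C(\bar\omega)$, with $h\ge0$ and $h=R$ on $\partial\omega$. Put $\omega_+=\omega\cap\{h>0\}$.

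Let $\mathcal W(h)$ be the set of pairs $(W,g)$ such that:

* $g\in C_c^\infty(\omega_+)$;
* $W\in C^\infty(\bar S)$ is solenoidal, vanishes near the axis, and satisfies $W\times e_z=0$ on $\partial S$;
* $W=(g,0)$ on $\{s>A-\delta\}$ for some $\delta>0$.

**Lemma 8.** Let $w\in L^2(\Omega)$ and $\zeta\in L^2(\omega)$ satisfy
$$\int_\Omega w\cdot\nabla\varphi=\int_\omega h\zeta\,\bar\varphi\quad\text{for all }\varphi\in C_c^\infty(S),\tag{4.1}$$
$$\int_\Omega w\cdot W+\int_\omega\frac{\zeta g}h=0\quad\text{for all }(W,g)\in\mathcal W(h).\tag{4.2}$$
Then $w=0$, and $\zeta=0$ on $\omega_+$.

The set $\Omega$ may have cusps and infinitely many components.

*Proof.* **Step 1: $w$ is a gradient.** Let $\Omega^\circ=\{0<s<A\}$. Solenoidal fields in $C_c^\infty(\Omega^\circ)$ are allowed in (4.2), with $g=0$. By de Rham's theorem, $w=\nabla\pi$ with $\pi\in H^1_{loc}(\Omega^\circ)$. Integration in $s$ shows that $\pi$ has a trace $\bar\pi\in L^2_{loc}(\omega_+)$.

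**Step 2: the value of $\pi$ on the shell.** Let $b\in C_c^\infty(\omega_+)^2$. Choose $\delta$ with $A>2\delta$ on $\operatorname{supp}b$, and take $\kappa$ as in (3.3). Then $(Z[\kappa b],-\operatorname{div}b)\in\mathcal W(h)$, and (4.2) gives
$$\int_\omega(\bar\pi+\zeta/h)\operatorname{div}b=0.$$
So $\bar\pi+\zeta/h$ is constant on each component of $\omega_+$. These components correspond bijectively to those of $\Omega^\circ$. We adjust $\pi$ by a constant on each component, so that
$$\bar\pi=-\zeta/h\quad\text{on }\omega_+.\tag{4.3}$$

**Step 3: the value of $\pi$ at the ends.** Let $f\in C_c^\infty((0,A_*)\times\mathbb T)$. Let $\vartheta(z)$ equal $1$ near $z=0$ and have sufficiently small support. Put $\Psi=(0,\vartheta\int_0^sf)$ and $g=-\vartheta'\int_0^\infty f$. Then $(Z[\Psi],g)\in\mathcal W(h)$, and (4.2) and (4.3) give $\int_{z=0}\pi f=0$. Hence $\pi=0$ on the inlet. The same argument applies to the outlet.

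**Step 4: testing (4.1) with $\pi$.** For $M>0$ let $\pi_M=\max(-M,\min(\pi,M))$. Let $\chi_j(r)$ be $0$ for $r\le j^{-2}$, be $1$ for $r\ge j^{-1}$, and be affine in $\log r$ in between. Then
$$\|\nabla\chi_j\|_{L^2(S)}^2=2\pi L/\log j\to0.$$

The function $\varphi=\chi_j\pi_M$ lies in $H^1(\Omega)$ and vanishes near the axis and at the ends. Translate it, and multiply by a smooth cutoff that equals $1$ on $\bar\Omega$ and is supported in $\{s<A+\tau\}$. The result lies in $H_0^1(S)$ and vanishes near the axis, so it is admissible in (4.1) by density. Letting $\tau\to0$ shows that $\varphi$ is admissible:
$$\int_\Omega\chi_j|\nabla\pi_M|^2+\int_\Omega\pi_M\,w\cdot\nabla\chi_j=\int_{\omega_+}h\zeta\,\chi_j(h)\,\bar\pi_M.$$
The right side is nonpositive by (4.3). The second term on the left is at most $M\|w\|_2\|\nabla\chi_j\|_2$ in absolute value, and tends to zero.

Hence $\nabla\pi_M=0$ and $\int_{\omega_+}h|\zeta|\min(M,|\zeta|/h)=0$, for every $M$. $\square$

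## 5. A regularised problem

Let $X=H_0^4(\omega)$, with $(f,g)_X=\int_\omega(\nabla^4f:\nabla^4g+fg)$. It embeds compactly in $C^2(\bar\omega)$. For $\varepsilon>0$ set
$$V_\varepsilon(A)=\frac\varepsilon2\|A-A_*\|_X^2+\varepsilon\int_\omega A^{-2},$$
$$\mathfrak s_\varepsilon(g)=\varepsilon(A-A_*,g)_X-2\varepsilon\int_\omega A^{-3}g+\varepsilon^2(\partial_tA,g)_X.$$

An *$\varepsilon$-solution* on $[0,T)$ is a pair $(u,h)$ with the following properties.

* Conditions (i) and (ii) hold, $h>0$, and $A-A_*\in H^1(0,T;X)$.
* For all tangential pairs, and all radial pairs with $g\in H^1_tX$, that vanish near $t=T$,
$$\mathcal R(q,\xi)+\int_0^T\mathfrak s_\varepsilon(h\xi)\,dt=0.\tag{5.1}$$
* Condition (iv) holds with $E+V_\varepsilon(A)$, $E_0+V_\varepsilon(A(0))$ and $\mathcal D+\varepsilon^2\|\partial_tA\|_X^2$ in place of $E$, $E_0$ and $\mathcal D$.

**Proposition 9.** Let $\varepsilon,T>0$ and $\alpha\in(0,\infty]$. Let $h_0\in R+C_c^\infty(\omega)$ be positive, and let $u_0,\eta_1\in L^2$. Then an $\varepsilon$-solution exists on $[0,T)$.

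*Proof.* **A lower bound for $A$.** By Lemma 6 and Gronwall's lemma, the energy inequality bounds $E+V_\varepsilon(A)$ on $[0,T]$ in terms of the data. This bounds the Lipschitz constant of $A$, and hence $\int A^{-2}\ge c\log(1/\min A)-C$. So we may fix $\delta>0$ in advance such that the energy inequality forces $A\ge2\delta$.

**A fixed function space.** As in [LR, MR], we use a Piola transform. Let $\Omega_*=S\cap\{s<\delta\}$. Choose a smooth nondecreasing $\kappa$ that vanishes near $0$ and has $\kappa(\delta)=1$. For $A\in A_*+X$ with $A>\delta$, the map
$$\Phi_A(s,y)=(s+\kappa(s)(A-\delta),\,y)$$
is a $C^2$ diffeomorphism from $\Omega_*$ onto $\Omega$. It is the identity near the axis, and its Jacobian is $J_A=1+\kappa'(s)(A-\delta)$. Define $u=\mathcal P_AU$ by
$$u^y\circ\Phi_A=U^y/J_A,\qquad u^s\circ\Phi_A=U^s+\kappa\,\nabla A\cdot U^y/J_A.$$
This is an isomorphism on $L^2$ and on $H^1$. It preserves solenoidality and the condition at the ends. Moreover $\bar u\cdot N=g_U$, where $g_U:=U^s|_{s=\delta}$. Let
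$$\mathcal V=\{U\in H^1(\Omega_*):\operatorname{div}U=0,\ U\times e_z=0\text{ on }\partial S,\ g_U\in X\},$$
with the Hilbert norm of $(U,g_U)$ in $H^1\times X$. Let $\mathcal H$ be its closure in $L^2\times L^2$. The embedding $\mathcal V\subset\mathcal H$ is compact, and
$$\mathfrak m_A(U,Q)=\int_\Omega\mathcal P_AU\cdot\mathcal P_AQ+\int_\omega\frac{g_Ug_Q}{2A}$$
is an equivalent scalar product on $\mathcal H$.

**The Galerkin system.** Let $(Q_j)$ be an orthonormal basis of $\mathcal V$. We seek
$$A=\tfrac12h_0^2+\sum_{j\le n}a_j(t)g_{Q_j},\qquad U=\sum_{j\le n}\dot a_j(t)Q_j,\qquad u=\mathcal P_AU,$$
with $a(0)=0$. Then $\partial_tA=g_U$, so (2.3) holds. For $Q\in\operatorname{span}(Q_1,\dots,Q_n)$ put $q=\mathcal P_AQ$ and $\xi=g_Q/h$. We require
$$\frac d{dt}\mathfrak m_A(U,Q)=\int_\Omega u\cdot\partial_tq+\int_\omega\partial_th\,\partial_t\xi-\mathfrak a(q,\xi)-\mathfrak s_\varepsilon(g_Q).\tag{5.2}$$
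At $t=0$ we require $\mathfrak m_A(U,Q)=\int u_0\cdot q+\int\eta_1\xi$. This is an orthogonal projection, so it does not increase the kinetic energy.

Pulled back to $\Omega_*$, (5.2) is a second-order ODE for $a$. Its mass matrix is positive definite and its coefficients are locally Lipschitz, apart from the integrable factor $P(t)$. It therefore has a local solution.

By the product rule, (5.2) also holds for time-dependent $Q$. Take $Q=U$ and use Reynolds' formula
$$\frac12\frac d{dt}\|u\|_2^2=\int_\Omega u\cdot\partial_tu+\frac12\int_\omega\partial_tA\,|\bar u|^2.$$
We obtain
$$\frac d{dt}(E+V_\varepsilon(A))+\mathcal D+\varepsilon^2\|\partial_tA\|_X^2=F(u).$$
Hence $A\ge2\delta$, and the solution $(U_n,A_n)$ extends to $[0,T]$.

**The limit $n\to\infty$.** By the energy identity and Lemma 4, $U_n$ is bounded in $L^\infty_t\mathcal H\cap L^2_t\mathcal V$, and $A_n-A_*$ is bounded in $H^1_tX$. Along a subsequence, $U_n\rightharpoonup U$ and $A_n\to A$ in $C([0,T];C^2)$.

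For fixed $Q_j$, the right side of (5.2) is at most $C_j(1+|P|+\|U_n\|_{\mathcal V}^2)$. So $\mathfrak m_{A_n}(U_n,Q_j)$ is bounded in $W^{1,1}(0,T)$. After a diagonal extraction it converges a.e. to $\mathfrak m_A(U,Q_j)$, for every $j$.

At such a time $t$, any subsequence of $U_n(t)$ bounded in $\mathcal V$ converges in $\mathcal H$ to $U(t)$. Lemma 7 gives $U_n\to U$ in $L^2_t\mathcal H$. By interpolation, $U_n\to U$ in $L^2_tL^4_x$ and $g_{U_n}\to g_U$ in $L^2_tC^1$.

On $\Omega_*$, the coefficients in (5.2) are continuous functions of $(A,\nabla A,\nabla^2A)$. The two $X$-products are linear. Each term that is quadratic in $(U,g_U)$ contains at least one of the strongly convergent factors $U_n$, $g_{U_n}$, $\nabla g_{U_n}$. We can therefore pass to the limit, and (5.1) holds for $Q=\vartheta(t)Q_j$ with $\vartheta\in C_c^\infty[0,T)$. The energy inequality follows by lower semicontinuity.

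**The test class.** The left side of (5.1) is continuous in $Q\in L^4_t\mathcal V\cap H^1_t\mathcal H$. For the convective terms this uses
$$|u|^2\in L^{4/3}_tL^2_x,\qquad|u||\nabla u|\in L^{4/3}_tL^{6/5}_x,\tag{5.3}$$
which follows from $u\in L^\infty_tL^2_x\cap L^2_tL^6_x$ and $\nabla u\in L^2_{t,x}$. Mollification in time, followed by projection in $\mathcal V$, extends (5.1) to all such $Q$ that vanish near $T$.

Since $A\in H^1_tC^2$, each required test field $q$ lies in $L^\infty_tH^1_x$ and has $\partial_tq\in L^2_{t,x}$. Its pull-back $\mathcal P_A^{-1}q$ then lies in $L^\infty_t\mathcal V\cap H^1_t\mathcal H$. For tangential pairs, Lemma 5 identifies the two meanings of $\int u\cdot\partial_tq$. $\square$

## 6. Compactness through contact

**Proposition 10.** Fix $u_0$, $\eta_1$ and $P$. Let $(u_n,h_n)$ be $\varepsilon_n$-solutions on $[0,T_n)$ with slip lengths $\alpha_n$. Assume that
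$$\varepsilon_n\to0,\quad T_n\to\infty,\quad\alpha_n\to\alpha\in[0,\infty],\quad h_n(0)\to h_0\text{ in }H^2,\quad V_{\varepsilon_n}(A_n(0))\to0.$$
We also allow $\varepsilon_n=0$, meaning that $(u_n,h_n)$ is a global weak solution. Then a subsequence converges, in the sense of Theorem 1(b), to a global weak solution with slip length $\alpha$.

*Proof.* We work on an arbitrary bounded time interval and use diagonal subsequences. When $\varepsilon_n=0$, the regularising terms are absent.

### Step 1. Bounds

Lemma 6 and Gronwall's lemma bound the energies and the dissipation. In particular
$$\varepsilon_n^{1/2}\|A_n-A_*\|_{L^\infty_tX}+\varepsilon_n\|\partial_tA_n\|_{L^2_tX}\le C.\tag{6.1}$$
Along a subsequence:

* $h_n\to h\ge0$ uniformly;
* $A_n\to A$ in $C_tW^{1,p}$ for all $p<\infty$, and weakly-$*$ in $L^\infty_tH^2$;
* $(u_n,\partial_th_n)\to(u,\partial_th)$ weakly-$*$ in $L^\infty_tL^2$;
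* $\mathbb Du_n\rightharpoonup\mathbb Du$ in $L^2_{t,x}$.

The last limit is identified on compact subsets of the fluid region. It vanishes outside that region because $1_{\Omega_n}\to1_\Omega$ a.e.

From now on, *locally* means on compact sets disjoint from $\Sigma$, or on compact subsets of $\mathcal O$, where $\Sigma$ and $\mathcal O$ belong to the limit $h$. Lemma 4 and the remark after it give, locally and for large $n$,
$$\|\nabla u_n(t)\|_2+\|u_n(t)\|_6+\|\bar u_n(t)\|_4\le C(1+\|\mathbb Du_n(t)\|_2).\tag{6.2}$$
Hence the limit satisfies (i). Identity (2.3) also passes to the limit, because $\varphi(h_ne_r+ze_z)$ converges uniformly.

We shall use one more estimate. If $|A_n-A|<\tau$ and $A>2\tau$ at the point $y$, then
$$\Big|\bar u_n-\frac1\tau\int_{A-2\tau}^{A-\tau}u_n\,ds\Big|^2\le3\tau\int_{A-2\tau}^{A_n}|\partial_su_n|^2\,ds.\tag{6.3}$$
So local $L^2$ convergence of $u_n$, together with a local gradient bound, implies local $L^2$ convergence of the traces. This holds both at a fixed time and in space-time.

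### Step 2. Strong convergence of the velocities

Let $I$ be a compact interval with rational endpoints. Let $\mathcal W_I$ consist of the pairs that belong to $\mathcal W(h(t))$ for all $t\in I$, with a common $\delta$. By continuity of $h$, each element of $\mathcal W(h(t))$ lies in some $\mathcal W_I$ with $t\in I$.

Choose a countable subset of each $\mathcal W_I$ that is dense for the seminorm $\|W\|_{L^2}+\sup_{t\in I}\|g/h(t)\|_2$. The first norm is taken over a bounded set containing all the fluid domains.

For $(W,g)\in\mathcal W_I$ put
$$f_n(t)=\int u_n\cdot W+\int_\omega\partial_th_n\,\frac g{h_n}.$$
If $\vartheta$ is smooth and supported in the interior of $I$, then $\vartheta(t)(W,g/h_n)$ is a radial pair for $h_n$ when $n$ is large. By (5.1), (6.1) and (6.2), $f_n$ is bounded in $W^{1,1}(I)$. So we may assume, for all pairs in our countable family, that
$$f_n(t)\to\int u(t)\cdot W+\int_\omega\partial_th(t)\,\frac g{h(t)}\qquad\text{for a.e. }t\in I.\tag{6.4}$$

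Fix $t$ outside all the exceptional null sets. Consider a subsequence on which $\|\mathbb Du_n(t)\|_2$ is bounded. Along a further subsequence, $(u_n(t),\partial_th_n(t))\rightharpoonup(\tilde u,\tilde\zeta)$ in $L^2$.

This convergence is locally strong. For $u_n(t)$, use Rellich's theorem inside $\Omega(t)$ and the $L^6$ bound in (6.2) near the boundary. By (6.2) and (6.3), the traces then converge locally in $L^3$. Hence $\partial_th_n(t)=\bar u_n\cdot N_n/h_n$ converges locally in $L^2$.

The difference $(\tilde u-u(t),\tilde\zeta-\partial_th(t))$ satisfies (4.1), since both pairs satisfy (2.3). It satisfies (4.2) by (6.4) and density. Lemma 8 gives $\tilde u=u(t)$, and $\tilde\zeta=\partial_th(t)$ on $\{h(t)>0\}$.

Now apply Lemma 7, with $D_n=\|\mathbb Du_n\|_2^2$ and $e_n$ the squared local $L^2$ distance between $(u_n,\partial_th_n)$ and $(u,\partial_th)$. Together with (6.2) and (6.3), this yields
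$$u_n\to u\ \text{ in }L^2_{t,x},\qquad\partial_th_n\to\partial_th\ \text{ in }L^2_{t,y},\qquad\bar u_n\to\bar u\ \text{ in }L^2_tL^3_y,\quad\text{locally}.\tag{6.5}$$

### Step 3. Strong convergence of second derivatives

We localise the idea, used in [MR], of testing with the displacement.

Choose bounded linear maps $\Lambda_j:L^2(\omega)\to X$ that converge strongly to the identity in $L^2$ and in $H^2_0$. For example, extend by zero, contract slightly in $z$, and mollify. Let $j_n\to\infty$ so slowly that $\varepsilon_n\|\Lambda_{j_n}\|^2_{L^2\to X}\to0$. Put
$$A^{(n)}=A_*+\Lambda_{j_n}(A-A_*),\qquad d_n=A_n-A^{(n)}.$$
Then $A^{(n)}\to A$ in $L^2_tH^2\cap H^1_tL^2$. The sequence $d_n$ is bounded in $L^\infty_tH^2$ and tends to zero in $C_tW^{1,p}$ for all $p<\infty$. By (6.5), $\partial_td_n\to0$ locally in $L^2$.

Let $I\times\bar Y\subset\mathcal O$ be as in (3.3). Let $\chi\ge0$ be smooth on $[0,\infty)\times\bar\omega$ and supported in $I\times\bar Y$. Fix $\rho\in C_c^\infty(Y)$ with $\int\rho=1$, and set
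$$g_n=\chi d_n-\rho\int_\omega\chi d_n,\qquad\xi_n=g_n/h_n.$$
Test (5.1) with the radial pair $(\mathcal Eg_n,\xi_n)$. We have $g_n,\xi_n\to0$ in $C_tW^{1,p}\cap H^1_tL^2$, and $\mathcal Eg_n\to0$ in $L^\infty_tH^1_x\cap H^1_tL^2_x$. The friction term vanishes. By (6.2), every other term of $\mathcal R$ tends to zero, except the elastic one.

Next consider $\mathfrak s_{\varepsilon_n}(g_n)$. Interpolating (6.1) with the $H^2$ bound gives $\varepsilon_n^{1/2}\|A_n\|_{L^\infty_tH^3}\le C\varepsilon_n^{1/4}$. By the choice of $j_n$,
$$\varepsilon_n^{1/2}(\nabla^4g_n-\chi\nabla^4A_n)\to0\quad\text{in }L^\infty_tL^2.$$
After integration in time, the three terms of $\mathfrak s_{\varepsilon_n}(g_n)$ are therefore $\varepsilon_n\iint\chi|\nabla^4A_n|^2+o(1)$, $O(\varepsilon_n)$ and $O(\varepsilon_n^{1/2})$. It follows that
$$\limsup_n\int K'(h_n)\xi_n\,dt\le0.\tag{6.6}$$

The elastic term is
$$K'(h)\xi=\int_\omega\mathcal A(\gamma\nabla^2h+B):\big(\gamma\nabla^2\xi+\gamma'\xi\nabla^2h+DB[\xi,\nabla\xi]\big)+DG[\xi,\nabla\xi].$$
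On $I\times Y$ we have $\nabla^2h_n=h_n^{-1}\nabla^2A_n-h_n^{-3}\nabla A_n\otimes\nabla A_n$. There the function $\mu_n=\gamma(h_n)/h_n$ converges uniformly to a positive limit.

For $(h_n,\xi_n)$, the first bracket above equals $\mu_n\nabla^2d_n$ plus a term that converges strongly in $L^2(I\times Y)$. The second bracket equals $\chi\mu_n\nabla^2d_n+o(1)$ in $L^2(I\times Y)$. The term with $DG$ tends to zero. Since $\nabla^2d_n\rightharpoonup0$, (6.6) becomes
$$\limsup_n\iint\chi\,\mu_n^2\,\mathcal A\nabla^2d_n:\nabla^2d_n\le0.$$
Thus
$$A_n\to A\quad\text{and}\quad h_n\to h\qquad\text{locally in }L^2_tH^2.\tag{6.7}$$

### Step 4. The limit equation

Fix a test pair for $h$. If it is radial with $g\in H^1_tX$, put $(q_n,\xi_n)=(W,g/h_n)$. If it is tangential and $\alpha>0$, put $\Psi_n=\psi(t,s-A_n,y)$ and $(q_n,\xi_n)=(Z[\Psi_n],0)$. By uniform convergence of $h_n$, these are test pairs for $h_n$ when $n$ is large.

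By (2.1) and (6.7), $q_n\to q$ in $L^2_tH^1_x$ on bounded subsets of $S$. The sequence is bounded in $L^\infty_tH^1_x$, so it converges in $L^4_tH^1_x$. Also $q_n(0)\to q(0)$ in $L^2$. The functions $\bar q_n$, $\nabla A_n$ and $N_n$ converge locally in $L^\infty_tL^p_y$ for all $p<\infty$. We now check the terms of (5.1).

* **Bulk terms of $\mathfrak a$.** By (6.2) and (6.5), $u_n\otimes u_n$ and $u_n\cdot\nabla u_n$ converge weakly to the correct limits, locally, in the spaces (5.3). So these terms and the viscous term converge.
* **Shell integrals of $\mathfrak a$.** These converge by (6.5). The friction term occurs only for tangential pairs, and then $1/\alpha_n\to1/\alpha<\infty$.
* **Time derivatives.** For radial pairs use (6.5). For tangential pairs, $\partial_t\Psi_n$ and its trace converge strongly in $L^2$, by (2.1) and (6.5). Hence $\int\mathcal G(u_n,\partial_t\Psi_n)\,dt$ converges.
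* **Elastic term.** This converges by (6.7).
* **Remaining terms.** The initial terms converge, and $F(q_n)$ does not depend on $n$. The regularising terms tend to zero by (6.1), since $A_n$ is bounded below on $\operatorname{supp}g$.

This proves (2.4) for these pairs.

Now let $(W,g/h)$ be a general radial pair. Take finitely many cutoffs $\chi_i$ as in Step 3 whose sum is $1$ on $\operatorname{supp}g$, with associated $\rho_i$ and $\mathcal E_i$. Put
$$g_{ij}=\chi_i(\Lambda_jg-g)-\rho_i\int_\omega\chi_i(\Lambda_jg-g).$$
Then $g+\sum_ig_{ij}\in H^1_tX$, so (2.4) holds for the radial pair with field $W+\sum_i\mathcal E_ig_{ij}$. As $j\to\infty$, $g_{ij}\to0$ in $L^2_tH_0^2\cap H^1_tL^2$, and this space embeds in $C_tH^1$. Hence $\mathcal R(\mathcal E_ig_{ij},g_{ij}/h)\to0$. This proves (iii).

If $\alpha=0$, the bound $\iint_{\{h_n>0\}}|\bar u_n-\partial_th_ne_r|^2|N_n|\le C\alpha_n$ gives $\bar u=\partial_th\,e_r$ on $\mathcal O$. This completes (ii).

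Finally, multiply the energy inequality by a nonnegative test function of $t$ and integrate. Drop the nonnegative regularising terms on the left. The kinetic and viscous terms are weakly lower semicontinuous. For the elastic and friction terms use Fatou's lemma on $\mathcal O$, with (6.5) and (6.7). The work term converges by the flux formulas in Lemma 6. This proves (iv). $\square$

**Proof of Theorem 1(a) and (b).** Part (b) is the case $\varepsilon_n=0$ of Proposition 10.

For (a), approximate $(1-\frac1n)h_0+\frac Rn$ to obtain positive $h_n^0\in R+C_c^\infty(\omega)$ with $h_n^0\to h_0$ in $H^2$. Choose $\varepsilon_n\to0$ so fast that $V_{\varepsilon_n}(\frac12(h_n^0)^2)\to0$. Let $T_n=n$. Take $\alpha_n=\alpha$ if $\alpha>0$, and $\alpha_n=1/n$ otherwise. Extend $u_0$ by zero, and apply Propositions 9 and 10. $\square$

## 7. Initial data and general test pairs

**Proof of Theorem 1(c).** Let $(W,g)\in\mathcal W(h_0)$. Test (2.4) with $\vartheta(t)(W,g/h)$, where $\vartheta$ is supported near $t=0$. This shows that $\int u\cdot W+\int\partial_th\,g/h$ agrees a.e. near $0$ with a continuous function whose initial value is given by the data. Do this for a countable dense subset of $\mathcal W(h_0)$.

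By Lemma 8, every weak limit of $(u,\partial_th)(t)$, as $t\to0$ outside a null set, has the form $(u_0,\zeta)$ with $\zeta=\eta_1$ on $\{h_0>0\}$. Since $k\ge0$ is convex in $\nabla^2h$, we have $\liminf K_+(h(t))\ge K_+(h_0)=K(h_0)$. So (iv) gives
$$\limsup_{t\to0}\|(u,\partial_th)(t)\|_2\le\|(u_0,\eta_1)\|_2.$$
Because $\eta_1=0$ on $\{h_0=0\}$, this forces $\zeta=\eta_1$ and strong convergence. $\square$

**Proof of Proposition 2.** Reflect across the ends. Put $g=h\xi$, which has the same regularity as $\xi$. Since $q$ vanishes near $\Sigma$, there is $\delta>0$ such that $g$ and $q(t,\cdot,y)$ vanish whenever $A(t,y)\le5\delta$. In case (b), take $\delta$ so small that the extra regularity holds in the collar $\{A-3\delta<s<A\}$.

**Splitting off a radial pair.** In the collar define $\Psi=-\int_s^Aq^y\,ds'$. For $\partial\in\{\partial_t,\partial_\theta,\partial_z\}$,
$$\partial\Psi=-\int_s^A\partial q^y\,ds'-\bar q^y\,\partial A.$$
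In both cases $\bar q^y$ is bounded. Hence $\Psi\in L^\infty_tH^1_x$ and $\partial_t\Psi\in L^2_{t,x}$. From $\operatorname{div}q=0$ and $\bar q\cdot N=g$ we get $q=(g,0)+Z[\Psi]$ in the collar.

Choose a smooth function $\kappa(t,s,y)$ that equals $1$ for $s>A-\delta$, equals $0$ for $s<A-2\delta$, and is independent of $y$ near the ends. Put $v=Z[\kappa\Psi]$. Then
$$W:=q-v=(1-\kappa)q+\kappa\,(g,0)+(\nabla_y\kappa\cdot\Psi,\,-\partial_s\kappa\,\Psi).$$
Extend $W$ by $(g,0)$ beyond the shell. Then $(W,\xi)$ is a radial pair. It remains to prove $\mathcal R(v,0)=0$. Note that $v\in L^\infty_tH^1_x$ and $\partial_tv\in L^2_{t,x}$. The field $v$ and all the approximations below have zero flux through the ends.

**Case (a).** Here $\bar v=0$, so $\tau^{-1}\int_{A-\tau}^A|v|\,ds\to0$ in $L^2_{t,y}$. Cutting off in the layer $\{A-\tau<s<A\}$ then shows that extension by zero commutes with the space and time derivatives of $v$. The translates $v(t,s+\tau,y)$ of this extension give radial pairs with $g=0$. They converge to $v$ in $L^4_tH^1_x\cap H^1_tL^2_x$. Hence $\mathcal R(v,0)=0$.

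**Case (b).** Here $v^y$ is bounded and $\nabla v^y\in L^\infty_tL^p_x$. Hence also $\partial_sv^s=-\operatorname{div}_yv^y\in L^\infty_tL^p_x$.

For $\lambda\le0$ put $\psi(t,\lambda,y)=(\kappa\Psi)(t,A+\lambda,y)$. With the right sides evaluated at $s=A+\lambda$,
$$\partial_\lambda\psi=v^y,\qquad\operatorname{div}_y\psi=\nabla A\cdot v^y-v^s,\qquad\partial_t\psi=\partial_t(\kappa\Psi)+\partial_tA\,v^y.$$
Fix $p_1\in(2,p)$. Recall that $\nabla A\in L^\infty_tL^m_y$ for all $m<\infty$ and $\nabla^2A\in L^\infty_tL^2_y$. It follows that
$$\partial_\lambda\psi\in L^\infty\cap L^\infty_tW^{1,p_1},\qquad\operatorname{div}_y\psi\in L^\infty_tH^1,\qquad\partial_t\psi\in L^2.\tag{7.1}$$

Both $\psi$ and $\operatorname{div}_y\psi$ vanish at $\lambda=0$. So (7.1) persists when $\psi$ is extended oddly in $\lambda$ and evenly in $t$. Mollify with a kernel that is even in each variable. The parities are preserved, so the mollifications $\psi_j$ define tangential pairs $(q_j,0)=(Z[\Psi_j],0)$.

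Let $e_j=\psi_j-\psi$. By (2.1),
$$|q_j-v|+|\nabla(q_j-v)|\le C\Big((1+|\nabla A|)^2\big(|\partial_\lambda e_j|+|\nabla\partial_\lambda e_j|\big)+|\operatorname{div}_ye_j|+|\nabla_y\operatorname{div}_ye_j|+|\nabla^2A||\partial_\lambda e_j|\Big).$$
The right side tends to zero in $L^4_tL^2_x$. For the last term this follows from dominated convergence, and for the others from (7.1).

The traces $\partial_\lambda e_j(t,0,y)$ are uniformly bounded and tend to zero in measure. Hence $\bar q_j\to\bar v$ in $L^4_{t,y}$. Likewise $\partial_t\Psi_j\to\partial_t(\kappa\Psi)$ in $L^2$, together with the traces. Finally, $q_j(0)$ is bounded in $L^2$ and $\Psi_j(0)\to(\kappa\Psi)(0)$ in $L^2$, so $q_j(0)\rightharpoonup v(0)$.

We may therefore pass to the limit in $\mathcal R(q_j,0)=0$. By Lemma 5, $\mathcal G(u,\partial_t(\kappa\Psi))=\int_\Omega u\cdot\partial_tv$. Hence $\mathcal R(v,0)=0$. $\square$

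## 8. A plate above a rigid wall

Now let $x=(y,s)$ be Cartesian coordinates, let $S=\omega\times\mathbb R$, and let $\Omega(t)=\{0<s<h(t,y)\}$. Here $\omega=\mathbb T\times(0,L)$ or $\omega=\mathbb T^2$, and the energy is (Lin). The wall $\{s=0\}$ is impermeable and has slip length $\alpha_w\in[0,\infty]$.

The definition of Section 2 is read with the following changes.

* Put $A=h$, $A_*=R$ and $N=(-\nabla h,1)$. Replace $e_r$ by the vertical unit vector.
* The components $v^s,v^y$ are Cartesian. Radial pairs are $(W,g)$, with $W$ defined for $s\ge0$. In (2.2), $a=u^s$ and $b=u^y$. In (2.3), replace $h\,\partial_th$ by $\partial_th$.
* The contact set is $\Sigma=\{(t,y,0):h(t,y)=0\}$.
* On the wall away from $\Sigma$, the fields $u$ and $q$ are tangential. They vanish there if $\alpha_w=0$.
* If $0<\alpha_w<\infty$, add $\alpha_w^{-1}\int_{\{h>0\}}u(y,0)\cdot q(y,0)\,dy$ to $\mathfrak a$, and add the same term with $q=u$ to $\mathcal D$.
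* If $\omega=\mathbb T^2$, there are no ends, $F=0$ and $H^k_0=H^k$.

In Theorem 1(b), $\alpha_w$ is kept fixed.

**Proof of Theorem 3.** The formulas for $\operatorname{div}v$, $\bar v\cdot N$, $Z$, $\mathcal E$ and $\mathcal P_A$ are unchanged. We read "wall" for "axis", and the relation $g=h\xi$ becomes $g=\xi$. Three points need attention.

**Bounds.** In Lemma 6 we now have $|\Omega|=\int h$. The fluxes are at most $C(|\Omega|^{1/2}\|u\|_2+\|\partial_th\|_2)\le C(1+E)$. If $\omega=\mathbb T^2$, then (2.3) conserves $\int h$, and this replaces the clamping in Poincaré's inequality. Near wall points outside $\Sigma$, the classical Korn inequality on a box gives (6.2).

**The wall condition.** Include it in the definition of $\mathcal V$, with $\Omega_*=\{0<s<\delta\}$. It is preserved by $\mathcal P_A$, because $\Phi_A$ is the identity near the wall. The fields $\mathcal Eg$, the fields in $\mathcal W(h)$ and the tangential test fields all vanish near the wall. The wall friction term is linear in $u$. It passes to both limits by weak convergence of the traces on fixed boxes, and its dissipation is lower semicontinuous.

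**Step 4 of Lemma 8.** Steps 1–3 are unchanged and give $\bar\pi=-\zeta$ on $\omega_+$. The wall has positive capacity, so we cut off only near the contact set. Let
$$\chi_j=\min\big(1,(jh-1)_+\big).$$
Here we use that $h\in H^2$. For large $j$, the function $1-\chi_j$ vanishes near $\partial\omega$. Therefore
$$\int_\Omega|\nabla\chi_j|^2=j^2\!\!\int_{\{1<jh<2\}}\!\!h|\nabla h|^2\le2\int_\omega\nabla\chi_j\cdot\nabla h=2\int_\omega(1-\chi_j)\Delta h\le2\int_{\{h<2/j\}}|\Delta h|.$$
The right side tends to $2\int_{\{h=0\}}|\Delta h|=0$.

The function $\chi_j\pi_M$ vanishes where $h\le1/j$. Extend it by zero over that set, and evenly across the wall. It is then $H^1$ on $\{-1/j<s<\max(h,1/j)\}$, and translation shows that it is admissible in (4.1). The identity in Step 4 now gives $w=0$ and $\zeta=0$ on $\omega_+$.

With these changes, the proofs of Sections 5–7 apply as written. $\square$
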